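\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repdg}{Corollary \ref{cordg}}
\newtheorem*{repR}{Corollary \ref{corR}}
\newtheorem*{repP}{Corollary \ref{corP}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\oo}{\infty}
\newcommand{\bV}{\mathbf V}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
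\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}_{\infty}}
\newcommand{\PrL}{\mathcal{P}r^{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\cell}{\mathrm{cell}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Rectifying $k$-linear Stable $\infty$-Categories Cell by Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cohn's theorem that dg categories over a commutative ring $k$, localized at the Morita equivalences, form the $\oo$-category of small idempotent-complete $k$-linear stable $\oo$-categories. The same proof works over every commutative ring spectrum. It rests on one lifting argument, which shows that freely adjoining a morphism to a cell category also freely adjoins it to the derived $\oo$-category. We use no model structure on dg categories, no monadicity theorem, and no earlier rectification theorem for algebras or enriched categories.
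\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a direct proof of the comparison, due to Cohn \cite{Co}, between differential graded categories and $k$-linear stable $\oo$-categories. In a dg category, composition is strictly associative and strictly bilinear. A $k$-linear stable $\oo$-category carries only a homotopy coherent action of $\Perf(Hk)$. The theorem says that the strict objects, taken up to Morita equivalence \cite{Ta,To}, account for all of the coherent ones and for the spaces of functors between them.

The existing proofs start from another rectification theorem. Cohn starts from the case of the sphere spectrum, due to Blumberg, Gepner and Tabuada \cite{BGT1,BGT2}. He passes to modules by the Barr--Beck--Lurie theorem, and reaches dg categories by an enriched Dold--Kan correspondence. Doni \cite{Do} gives a second proof within the theory of enriched $\oo$-categories, which Heine \cite{He} and Reutter--Zetto \cite{RZ} compare with module $\oo$-categories in general. To return from that theory to strict dg categories one needs Haugseng's theorem \cite{Ha}, which rests in turn on Lurie's rectification of associative algebras.

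We work directly with the functor that sends a strict category $A$ to its derived $\oo$-category $\cD(A)$. Let $\bV$ be the model category of chain complexes over a commutative ring, or of modules over a commutative symmetric ring spectrum, or more generally any model category as in Notation \ref{base}. Let $\cV$ be its underlying $\oo$-category and $\cV^\omega$ the subcategory of compact objects. We write $\Cat_\bV$ for the category of small $\bV$-categories, $W$ for the Morita equivalences, and $\Catp$ for the $\oo$-category of small idempotent-complete stable $\oo$-categories. Nerves are omitted from the notation.

\begin{repmain}
The functor $A\mapsto\cD(A)^\omega$ induces an equivalence
\[\Cat_\bV[W^{-1}]\simeq\Mod_{\cV^\omega}(\Catp).\]
\end{repmain}

The two examples give \cite[Corollaries 5.3--5.5 and 5.7]{Co}.

\begin{repdg}
For every commutative ring $k$,
\[\Cat^k_{dg}[W^{-1}]\simeq\Mod_{\Perf(Hk)}(\Catp)\simeq\Mod_{\Mod_{Hk}}(\PrL_{st,\omega}).\]
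\end{repdg}

\begin{repR}
For every commutative symmetric ring spectrum $R$,
\[\Cat_{R\text{-}\Mod}[W^{-1}]\simeq\Mod_{\Perf(R)}(\Catp).\]
\end{repR}

Cohn deduces these from a statement about spectral categories with an action of $P=\Perf(R)^{\cell}$ \cite[Theorem 5.1]{Co}. We obtain that statement last, by taking $\bV$ to be the category of presheaves of spectra on $P$. Remark \ref{conventions} explains how we read his conventions.

\begin{repP}
Let $P$ be a small symmetric monoidal spectral category that models $\Perf(R)$. Then
\[\theta:\Mod_P(\Cat_\cS)[W^{-1}]\to\Mod_{\Perf(R)}(\Catp)\]
is an equivalence. If $P$ is flat, the same holds with $\Mod_P(\Cat_\cS)^{\fl}$ in place of $\Mod_P(\Cat_\cS)$.
\end{repP}

Here is the idea. Let $B$ be obtained from $A$ by freely extending a map $K\to A(x,y)$ along a cofibration $K\to L$. A $B$-module is then an $A$-module $M$ together with a lift of one map $M(y)\to M(x)^K$ to $M(x)^L$, subject to no further equation. In a model category, a lift up to homotopy through a fibration can be made strict when the source is cofibrant. From this we deduce that $\cD(B)$ is obtained from $\cD(A)$ by the same free construction, now performed among linear $\oo$-categories (Proposition \ref{key}). Every compactly generated linear $\oo$-category can therefore be built from strict cells, just as every space has a CW approximation. The relative form of this statement implies the theorem.

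That last implication is Cisinski's approximation theorem \cite[\S7.6]{Ci}, a general fact about finite colimits that descends from Waldhausen's theorem of the same name; see also \cite{Sz}. We recall its short proof. Several other ingredients have precedents. Karabas and Lee \cite{KL} organize semifree dg categories into a cofibration category. Lemma \ref{pointwise} is an instance of the familiar transfer of cofibrant algebraic structures along trivial fibrations \cite{BM}. Induction over cells is used by Petersen, Roca i Lucio and Yalin \cite{PRY} to rectify coalgebras over operads. What we add is the direct proof of Proposition \ref{key} and the deduction of the comparison from it.

\section{Differential Graded and Spectral Categories}

\subsection{Review of Enriched Categories and Their Modules}\mbox{}\\
We treat dg categories and spectral categories together.

\begin{nota}\label{base}
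Throughout, $\bV$ is a combinatorial stable symmetric monoidal model category satisfying the monoid axiom \cite{SS1}, and $\cV$ is its underlying symmetric monoidal $\oo$-category. We assume:
\begin{itemize}
\item[(V1)] The cofibrations are generated by a set of maps between cofibrant, finitely presentable objects.
\item[(V2)] The unit $\one$ is cofibrant and is a compact generator of $\cV$.
\end{itemize}
We write $X^K$ for the internal hom, $[X,Y]_*$ for graded homotopy classes of maps, and $\pi_*X$ for $[\one,X]_*$.
\end{nota}

\begin{ex}\label{examples}
The projective model structure on unbounded complexes over a commutative ring $k$ is an example, with $\cV\simeq\Mod_{Hk}$ \cite[7.1.2.13]{HA}. So is the stable model structure on modules over a commutative symmetric ring spectrum $R$ \cite{HSS,SS1}, with $\cV\simeq\Mod_R$ \cite[7.1.2.7]{HA}. Every $E_\oo$-ring is represented by such an $R$.
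\end{ex}

By (V1), trivial fibrations are closed under filtered colimits. So are weak equivalences, since an objectwise weak equivalence of diagrams factors as a projective trivial cofibration followed by an objectwise trivial fibration. Thus filtered colimits in $\bV$ are homotopy colimits, and they commute with $\pi_*$.

For $A\in\Cat_\bV$, let $\widehat A$ be the category of $A$-modules, that is, of $\bV$-functors $A^{\op}\to\bV$. It is a combinatorial $\bV$-model category with pointwise weak equivalences and fibrations \cite[6.1]{SS2}, and the representable modules $h_x=A(-,x)$ are cofibrant. Restriction along $f:A\to B$ is right Quillen. Its left adjoint $f_!$ is $\bV$-linear and sends $h_x$ to $h_{fx}$.

The category $\Cat_\bV$ is locally presentable \cite{KeL}. A map of modules is a $\bV$-functor into the arrow category of $\bV$. Hence $A\mapsto\widehat A$, with the restriction functors, takes colimits of $\bV$-categories to strict limits of categories.

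\subsection{Cell Categories}\mbox{}\\
Let $\mathbf I$ be the $\bV$-category freely generated by one object. Let $\two[K]$ be freely generated by objects $0,1$ and a map $K\to\two[K](0,1)$.

\begin{defn}
A \emph{cell} on $A$ consists of objects $x,y\in A$, a cofibration $K\to L$ between cofibrant objects of $\bV$, and a map $a:K\to A(x,y)$. A \emph{cell attachment} $A\to B$ freely adjoins a set of new objects and, for each member of a set of cells on $A$, an extension $b:L\to B(x,y)$ of $a$. In other words, it is a pushout of a coproduct of functors $\emptyset\to\mathbf I$ and $\two[K]\to\two[L]$. A functor is \emph{cellular} if it is a transfinite composite of cell attachments, and $A$ is a \emph{cell category} if $\emptyset\to A$ is cellular.
\end{defn}

Cellular functors are closed under composition and pushout. The small object argument, applied to $\emptyset\to\mathbf I$ and to the functors $\two[K]\to\two[L]$ for the generating cofibrations, gives the following.

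\begin{lem}\label{factor}
Every $\bV$-functor factors functorially as a cellular functor followed by one that is surjective on objects and a trivial fibration on hom objects.\qed
\end{lem}

We write $\emptyset\to QA\to A$ for the factorization of $\emptyset\to A$.

\begin{rem}\label{modules}
Let $A\to B$ be a cell attachment. A $B$-module consists of an $A$-module $M$, an object $M(o)\in\bV$ for each new object $o$, and, for each cell, a factorization
\[M(y)\to M(x)^L\to M(x)^K\]
of the map given by the action of $a$. A map of $B$-modules consists of a map of $A$-modules compatible with these factorizations and an arbitrary map at each new object.
\end{rem}

\begin{lem}\label{pointwise}
If $A$ is a cell category, every $A$-module $N$ admits a trivial fibration $M\to N$ such that each $M(x)$ is cofibrant in $\bV$.
\end{lem}

\begin{proof}
Choose trivial fibrations $M(x)\to N(x)$ with cofibrant sources. We make them into a map of modules by transfinite induction on the cell attachments. By Remark \ref{modules}, each cell asks for a lift of a map from $M(y)$ through
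\[M(x)^L\to M(x)^K\times_{N(x)^K}N(x)^L.\]
This is a trivial fibration and $M(y)$ is cofibrant, so a lift exists. At limit stages there is nothing to choose.
\end{proof}

\section{Review of \texorpdfstring{$\oo$}{infinity}-Categories}

\subsection{Underlying \texorpdfstring{$\oo$}{infinity}-Categories}\mbox{}\\
The underlying $\oo$-category of a combinatorial model category is its localization at the weak equivalences. It is presentable \cite[1.3.4.22]{HA}, and it can be computed from the cofibrant objects alone or from the fibrant objects alone. Pullbacks of fibrant objects along fibrations remain pullbacks in it. For $c$ cofibrant and $d$ fibrant, $\Map(c,d)$ is the simplicial set $\Hom(c^\bullet,d)$, where $c^\bullet$ is a cosimplicial resolution with $c^0=c$ \cite[4.4]{DK}. We use the following standard facts.

\begin{itemize}
\item[(M1)] Up to equivalence of its source, every map to a fibrant object is represented by a fibration. Dually, every map from a cofibrant object is represented by a cofibration.
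\item[(M2)] Let $q:d'\to d$ be a fibration between fibrant objects, and let $g:c\to d$ have cofibrant source. Every component of the homotopy fiber of $\Map(c,d')\to\Map(c,d)$ over $g$ contains a strict lift of $g$. Indeed, $\Hom(c^\bullet,q)$ is a Kan fibration, and the vertices of its fiber are the strict lifts.
\item[(M3)] A Quillen adjunction induces an adjunction of underlying $\oo$-categories \cite[1.5.1]{Hi}. On mapping spaces this is the strict adjunction applied to $c^\bullet$, so the construction is compatible with composites and with mates.
\item[(M4)] For a small category $J$, the projective model structure on $\Fun(J^{\op},\bV)$ has underlying $\oo$-category $\Fun(J^{\op},\cV)$ \cite[1.3.4.25]{HA}.
\end{itemize}

\subsection{Linear Stable \texorpdfstring{$\oo$}{infinity}-Categories}\mbox{}\\
Let $\cL=\Mod_\cV(\PrL)$ be the $\oo$-category of presentable $\cV$-modules and colimit-preserving linear functors. Each $\cM\in\cL$ is stable and has hom objects $\hom(m,m')\in\cV$, characterized by $\Map(K,\hom(m,m'))\simeq\Map(K\otimes m,m')$.

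Let $\cL_\omega\subset\cL$ consist of the compactly generated modules and the functors that preserve compact objects. Define $\PrL_{st,\omega}$ in the same way from presentable stable $\oo$-categories. The functor $\Ind$ is a symmetric monoidal equivalence $\Catp\simeq\PrL_{st,\omega}$, by \cite[5.5.7.10]{HTT} and the definition of the tensor product on $\Catp$. Since $\cV^\omega$ is the thick closure of $\one$, its action always preserves compact objects. Therefore
\begin{equation}\label{ind}
\cL_\omega\simeq\Mod_\cV(\PrL_{st,\omega})\simeq\Mod_{\cV^\omega}(\Catp).
\end{equation}
We need three facts about these $\oo$-categories.

\begin{itemize}
\item[(L1)] Both $\cL_\omega$ and $\cL$ have small colimits, which the functors $\cL_\omega\to\cL\to\PrL$ preserve and reflect. A colimit in $\PrL$ is the limit of the diagram of right adjoints. See \cite[5.5.3.4, 5.5.3.18, 5.5.7.6]{HTT} and \cite[4.2.3.5]{HA}.
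\item[(L2)] The colimit of a filtered diagram $(\cM_i)$ in $\cL_\omega$ is $\Ind(\colim\cM_i^\omega)$, where the inner colimit is formed in $\Cat_\oo$ \cite[1.1.4.6]{HA}.
\item[(L3)] The module $\cV[J]=\Fun(J^{\op},\cV)$ is free on $J$: restriction to the representables gives $\Map_\cL(\cV[J],\cM)\simeq\Map(J,\cM)$. See \cite[5.1.5.6]{HTT} and \cite[4.8.1.17]{HA}.
\end{itemize}

\subsection{The Derived \texorpdfstring{$\oo$}{infinity}-Category}\label{derived}\mbox{}\\
Let $\cD(A)$ be the underlying $\oo$-category of $\widehat A$. On cofibrant objects, the action of $\bV$ and the linear functors $f_!$ preserve weak equivalences. Localization preserves finite products \cite[4.1.7.2]{HA}, and hence module structures. We thus obtain a functor $\cD:\Cat_\bV\to\cL$.

\begin{defn}
A $\bV$-functor $f$ is a \emph{Morita equivalence} if $\cD(f)$ is an equivalence.
\end{defn}

By (1) below, it is the same to ask that $f$ induce an equivalence on perfect modules. So these are the weak equivalences of the Morita model structures used in \cite{Co}.

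\begin{lem}\label{basic}\mbox{}
\begin{enumerate}
\item We have $\hom(h_x,M)\simeq M(x)$, and the $h_x$ are compact generators of $\cD(A)$. In particular, $\cD$ takes values in $\cL_\omega$.
\item A map $F:\cD(A)\to\cM$ in $\cL$ is an equivalence if the $Fh_x$ are compact generators of $\cM$ and the induced maps
\[F_{x,y}:A(x,y)\simeq\hom(h_x,h_y)\to\hom(Fh_x,Fh_y)\]
are isomorphisms on $\pi_*$.
\item The functor $\cD$ preserves filtered colimits.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Evaluation at $x$ is right Quillen adjoint to $-\otimes h_x$ and preserves all weak equivalences. The resulting functors $\cD(A)\to\cV$ are jointly conservative. They preserve filtered colimits, which can be computed strictly on both sides. Now apply (V2).

(2) The map $[M,N]_*\to[FM,FN]_*$ is bijective when $M$ and $N$ are representable. By compactness it is bijective for representable $M$ and all $N$, and hence for all $M$ and $N$. So $F$ is fully faithful. Its image is closed under colimits and shifts and contains a set of generators.

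(3) Let $A=\colim A_i$. By (L2), $\colim\cD(A_i)$ is compactly generated by the images of the representables, and the graded maps between these are $\colim\pi_*A_i(x,y)=\pi_*A(x,y)$. The argument for (2) applies to $\colim\cD(A_i)\to\cD(A)$.
\end{proof}

By (2), the second functor in Lemma \ref{factor} is a Morita equivalence.

\subsection{The Approximation Theorem}\mbox{}\\
Let $\bC$ be a category with an initial object. A \emph{class of cofibrations} in $\bC$ is a subcategory that contains the isomorphisms and all maps from the initial object, and whose pushouts along arbitrary maps exist and are again cofibrations. We use the following form of \cite[7.6.15]{Ci}, once as stated and once in its dual form.

\begin{thm}[Cisinski]\label{approx}
Let $\bC$ have a class of cofibrations, let $\cX$ be an $\oo$-category with finite colimits, and let $W$ be the class of maps inverted by a functor $\Phi:\bC\to\cX$. Assume that:
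\begin{enumerate}
\item $\Phi$ preserves the initial object and pushouts along cofibrations.
\item Every map in $\bC$ is a cofibration followed by a map in $W$.
\item For each $c\in\bC$, every object of $\cX_{\Phi c/}$ is equivalent to the image of some map $c\to c'$.
\end{enumerate}
Then $\Phi$ induces an equivalence $G:\bC[W^{-1}]\to\cX$.
\end{thm}

\begin{proof}
By (1) and (2), $\bC$ is a category of cofibrant objects in the sense of Brown. Hence $\cC=\bC[W^{-1}]$ has finite colimits, and (1) implies that $G$ preserves them \cite[7.5.6, 7.5.11]{Ci}. Every map of $\cC$ is homotopic to $s^{-1}f$ with $f$ in $\bC$ and $s\in W$ \cite[Theorem 1]{Br}, so $G$ is conservative. It is essentially surjective by (3) for the initial object.

Given $\phi:Gc\to Gd$, use (3) to lift $(\phi,\mathrm{id}):G(c\sqcup d)\to Gd$ to a map $(f,s):c\sqcup d\to d'$. Then $s$ is invertible in $\cC$ and $\phi\simeq G(s^{-1}f)$. So $G$ is surjective on components of mapping spaces.

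The same argument applies to each functor $\cC_{z/}\to\cX_{Gz/}$, since it too is conservative, preserves finite colimits and satisfies (3). Given a map $S^{n-1}\to\Map(c,d)$, regard $c$ and $d$ as objects under $z=S^{n-1}\otimes c$. Maps $c\to d$ under $z$ are extensions of the given map to the disk $D^n$. Thus every such extension in $\Map(Gc,Gd)$ comes from one in $\Map(c,d)$, up to homotopy relative to the boundary. As this holds for all $n\geq0$, the functor $G$ is fully faithful.
\end{proof}

\section{The Derived \texorpdfstring{$\oo$}{infinity}-Category of a Cell Attachment}

In this section we show that a cell attachment $A\to B$ keeps its universal property after we apply $\cD$.

Let $J$ be a disjoint union of spans $1\leftarrow0\to2$, one for each cell. Form $J'$ by completing each span to a triangle $0\to1\to2$ and adding an isolated point for each new object. A cell determines a span of cofibrant $A$-modules
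\[L\otimes h_x\longleftarrow K\otimes h_x\xrightarrow{\ a\ }h_y.\]
Over $B$, the map $b:L\otimes h_x\to h_y$ completes it to a commutative triangle. Sending each isolated point $o$ to $h_o$, we get compatible diagrams $J\to\widehat A$ and $J'\to\widehat B$.

These diagrams extend to linear left Quillen functors on $\Fun(J^{\op},\bV)$ and $\Fun(J'^{\op},\bV)$. Call their right adjoints $u$ and $u'$. Thus $u(M)$ consists of the cospans $M(y)\to M(x)^K\leftarrow M(x)^L$, while $u'(M)$ consists of the factorizations and objects listed in Remark \ref{modules}. By (M4), deriving the left adjoints gives a commutative square in $\cL$:
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{
\cV[J]\ar[r]\ar[d]&\cD(A)\ar[d]\\
\cV[J']\ar[r]&\cD(B).}
\end{gathered}
\end{equation}

\begin{prop}\label{key}
If $A$ is a cell category, then \eqref{square} is a pushout.
\end{prop}

\begin{proof}
By (L1), we must show that the square of right adjoints is a pullback. By (M3), that square is obtained by localizing the strictly commutative square formed, on fibrant objects, by $u$, $u'$ and the two restriction functors. Consider the resulting functor
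\[\rho:\{\text{fibrant $B$-modules}\}\longrightarrow\cX=\cD(A)\times_{\cV[J]}\cV[J'].\]
It inverts exactly the weak equivalences. It preserves the terminal object and pullbacks along fibrations, since limits in $\cX$ are computed componentwise. By the dual of Theorem \ref{approx}, it remains to show that every $\xi\in\cX_{/\rho N}$ comes from a map $M\to N$ of fibrant $B$-modules.

By (M1), the component of $\xi$ in $\cD(A)$ is represented by a fibration $M\to N|_A$ of $A$-modules. By Lemma \ref{pointwise}, we may assume that the values of $M$ are cofibrant. The rest of $\xi$ is an extension of the map $uM\to u(N|_A)$ to a map in $\cV[J']$ with target $u'N$. This is a separate datum for each component of $J'$, and we make each one strict.

At a new object $o$, the datum is an object of $\cV$ over $N(o)$. We represent it by a fibration $M(o)\to N(o)$.

At a cell, the datum is a completion of the following strict diagram to a commutative prism $\Delta^2\times\Delta^1\to\cV$:
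\[\xymatrix{
M(y)\ar@{-->}[r]\ar@/^1.4pc/[rr]\ar[d]&M(x)^L\ar[r]\ar[d]&M(x)^K\ar[d]\\
N(y)\ar[r]&N(x)^L\ar[r]&N(x)^K.}\]
The prism is a cone with apex $M(y)$ over its other five vertices. The base of this cone is given, and its limit is $M(x)^L\times_{N(x)^L}N(y)$. The only given face containing the apex is the outer rectangle. So a completion is the same as a lift in
\[\xymatrix{
&M(x)^L\times_{N(x)^L}N(y)\ar[d]^q\\
M(y)\ar@{-->}[ur]\ar[r]&M(x)^K\times_{N(x)^K}N(y).}\]
This description holds compatibly in $\bV$ and in $\cV$, because both pullbacks are pullbacks of fibrant objects along fibrations. The map $q$ is a base change of the fibration $M(x)^L\to M(x)^K\times_{N(x)^K}N(x)^L$, and $M(y)$ is cofibrant. By (M2), the given completion is homotopic to a strict one, relative to the solid diagram.

By Remark \ref{modules}, these strict choices make $M\to N$ a map of fibrant $B$-modules. Its image under $\rho$ is equivalent to $\xi$ by construction.
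\end{proof}

\begin{rem}\label{extend}
By (L3), the proposition says the following. To extend a map $F:\cD(A)\to\cM$ in $\cL$ to $F':\cD(B)\to\cM$ is to choose an object of $\cM$ for each new object $o$ and, for each cell, an extension of $F_{x,y}\circ a:K\to\hom(Fh_x,Fh_y)$ to $L$. The chosen objects are then the $F'h_o$, and the chosen extensions are the maps $F'_{x,y}\circ b$.
\end{rem}

\begin{cor}\label{pushouts}
On cell categories, $\cD$ preserves pushouts along cellular functors.
\end{cor}

\begin{proof}
Let $A'\to B'$ be the pushout of a cell attachment $A\to B$ along a functor $A\to A'$ of cell categories. It is a cell attachment with the same $J$ and $J'$. In the diagram
\[\xymatrix{
\cV[J]\ar[r]\ar[d]&\cD(A)\ar[r]\ar[d]&\cD(A')\ar[d]\\
\cV[J']\ar[r]&\cD(B)\ar[r]&\cD(B')}\]
the left square and the outer rectangle are pushouts by Proposition \ref{key}. Hence so is the right square. The general case follows by transfinite induction, using Lemma \ref{basic}(3) at limit stages.
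\end{proof}

\section{The Main Theorem}

\subsection{Enriched Categories}\mbox{}\\
With Proposition \ref{key} in hand, the comparison is a matter of cellular approximation.

\begin{thm}\label{main}
The functor $A\mapsto\cD(A)^\omega$ induces an equivalence
\[\Cat_\bV[W^{-1}]\simeq\Mod_{\cV^\omega}(\Catp).\]
\end{thm}

\begin{proof}
Let $\bC\subset\Cat_\bV$ be the full subcategory of cell categories, with the cellular functors as cofibrations. The natural Morita equivalence $QA\to A$ shows that the inclusion induces an equivalence $\bC[W^{-1}]\simeq\Cat_\bV[W^{-1}]$. By \eqref{ind}, it suffices to check the hypotheses of Theorem \ref{approx} for $\cD:\bC\to\cL_\omega$. The first holds by Corollary \ref{pushouts} and because $\cD(\emptyset)=0$. The second is Lemma \ref{factor}.

For the third, let $A$ be a cell category and $F:\cD(A)\to\cM$ a map in $\cL_\omega$. Using Remark \ref{extend}, we construct cell attachments $A\to A_0\to A_1\to\cdots$ and successive extensions $F_n:\cD(A_n)\to\cM$ of $F$.

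To form $A_0$, adjoin one object for each member of a set of compact generators of $\cM$, and let $F_0$ send the new representables to these generators. No more objects will be added. For $x,y\in A_0$, put $H_{x,y}=\hom(F_0h_x,F_0h_y)$.

Suppose that $A_n$ and $F_n$ are given. For each pair $x,y$, choose a cofibrant replacement $a:K\to A_n(x,y)$. By (M1), the composite $K\to A_n(x,y)\to H_{x,y}$ factors in $\cV$ as a cofibration $K\to L$ followed by an equivalence $e:L\to H_{x,y}$. Attach these cells to form $A_{n+1}$, and use the maps $e$ to define $F_{n+1}$. We get a homotopy commutative diagram
\[\xymatrix{
K\ar[r]\ar[d]_a^{\simeq}&L\ar[d]_b\ar[dr]^{e}_{\simeq}\\
A_n(x,y)\ar[r]&A_{n+1}(x,y)\ar[r]&H_{x,y}.}\]
It shows that $\pi_*A_{n+1}(x,y)\to\pi_*H_{x,y}$ is surjective, and that the kernel of $\pi_*A_n(x,y)\to\pi_*H_{x,y}$ maps to zero in $\pi_*A_{n+1}(x,y)$.

Let $B=\colim A_n$. Then $A\to B$ is cellular and $\pi_*B(x,y)\to\pi_*H_{x,y}$ is bijective. By Lemma \ref{basic}(3), the $F_n$ assemble to a map $\cD(B)\to\cM$ under $\cD(A)$. It sends the representables to compact generators, so it is an equivalence by Lemma \ref{basic}(2).
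\end{proof}

Example \ref{examples} and the equivalences \eqref{ind} now give the following.

\begin{cor}\label{cordg}
For every commutative ring $k$,
\[\Cat^k_{dg}[W^{-1}]\simeq\Mod_{\Perf(Hk)}(\Catp)\simeq\Mod_{\Mod_{Hk}}(\PrL_{st,\omega}).\]
\end{cor}

\begin{cor}\label{corR}
For every commutative symmetric ring spectrum $R$,
\[\Cat_{R\text{-}\Mod}[W^{-1}]\simeq\Mod_{\Perf(R)}(\Catp).\]
\end{cor}

For the sphere spectrum, this is the comparison of \cite{BGT1} between spectral categories and stable $\oo$-categories.

\subsection{Module Categories over a Model of \texorpdfstring{$\Perf(R)$}{Perf(R)}}\mbox{}\\
We finish by translating Theorem \ref{main} from enrichments to actions, which is the language of \cite[Theorem 5.1]{Co}. Nothing above depends on this subsection.

Let $\cS$ be the category of symmetric spectra. A spectral category is \emph{flat} if its mapping spectra are cofibrant. Here one may use either the stable model structure of \cite{HSS} or the $S$-model structure of \cite{Sh}.

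Let $P$ be a small symmetric monoidal spectral category. An object of $\Mod_P(\Cat_\cS)$ is a small spectral category $C$ with an action $P\wedge C\to C$, written $(p,x)\mapsto px$, that is associative and unital up to coherent isomorphism. Morphisms commute with the action up to specified coherent isomorphism. Flatness and Morita equivalence refer to the underlying spectral categories.

Day convolution makes $\widehat P$ a symmetric monoidal model category and $\widehat C$ a $\widehat P$-model category. Indeed, the pushout product of generating (trivial) cofibrations $h_p\wedge i$ and $h_x\wedge j$ is $h_{px}\wedge(i\mathbin{\square}j)$. We say that $P$ \emph{models} $\Perf(R)$ if it comes with a symmetric monoidal equivalence $\cD(P)\simeq\Mod_R$. In that case, localizing as in Section \ref{derived} gives a functor
\[\theta:\Mod_P(\Cat_\cS)\to\Mod_{\Perf(R)}(\Catp),\qquad C\mapsto\cD(C)^\omega.\]

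\begin{cor}\label{corP}
Let $P$ be a small symmetric monoidal spectral category that models $\Perf(R)$. Then
\[\theta:\Mod_P(\Cat_\cS)[W^{-1}]\to\Mod_{\Perf(R)}(\Catp)\]
is an equivalence. If $P$ is flat, the same holds with $\Mod_P(\Cat_\cS)^{\fl}$ in place of $\Mod_P(\Cat_\cS)$.
\end{cor}

\begin{proof}
Take $\bV=\widehat P$. It inherits (V1) from $\cS$, and (V2) holds because $\cV\simeq\Mod_R$. It also inherits the monoid axiom, since a map $X\otimes(h_p\wedge j)$ is pointwise of the form $Y\wedge j$. So Theorem \ref{main} applies.

For a $\bV$-category $A$, let $TA$ be the spectral category whose objects are the pairs $(p,x)$ with $p\in P$ and $x\in A$, and whose mapping spectra are those between the modules $h_p\otimes h_x\in\widehat A$:
\[TA\big((p,x),(q,y)\big)=\big(h_q\otimes A(x,y)\big)(p).\]
Letting $P$ act on the first coordinate defines a functor $T:\Cat_\bV\to\Mod_P(\Cat_\cS)$. The inclusion $TA\to\widehat A$ extends to a $\bV$-linear left Quillen functor $\widehat{TA}\to\widehat A$, natural in $A$ up to coherent isomorphism. The $h_p\otimes h_x$ are compact generators of $\cD(A)$, and $[h_p\otimes h_x,M]_*=\pi_*(M(x)(p))$. So Lemma \ref{basic}(2), applied over $\cS$, shows that the derived functor is an equivalence. Thus
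\begin{equation}\label{thetaT}
\theta\circ T\simeq\cD(-)^\omega,
\end{equation}
and $T$ preserves and reflects Morita equivalences.

In the other direction, let $EC$ be the full $\bV$-subcategory of $\widehat C$ on the representables. It has the objects of $C$, and $EC(x,y)(p)=C(px,y)$. This formula is strictly functorial in $C$. The linear extension $\widehat{EC}\to\widehat C$ of the inclusion restricts to a module functor
\[TEC\to C,\qquad(p,x)\mapsto px,\]
natural in $C$ up to coherent isomorphism. On the full subcategory of objects $(1,x)$ it is an equivalence of spectral categories. These objects generate $\cD(TEC)\simeq\cD(EC)$, so the functor is a Morita equivalence. Hence so is the composite $\epsilon:TQEC\to TEC\to C$.

To obtain strict naturality, let $ZC$ have as objects the triples $(s,c,\epsilon s\cong c)$ with $s\in TQEC$ and $c\in C$. Give it the mapping spectra of $TQEC$ and the diagonal action of $P$. The projections
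\[TQEC\longleftarrow ZC\longrightarrow C\]
are strictly natural Morita equivalences. It follows that $E$ preserves Morita equivalences, and that $TQ\circ E\simeq\mathrm{id}$ after localization. On the other hand, $\theta\circ TQ$ is an equivalence by \eqref{thetaT} and Theorem \ref{main}. Thus $TQ$ has both a right and a left inverse. So it is an equivalence, and so is $\theta$.

Finally, suppose that $P$ is flat. Then cofibrant objects of $\bV$ have cofibrant values, as one checks on the generating cofibrations. By adjoining all of its objects first, we see that $QA$ is cofibrant among $\bV$-categories with its set of objects. Its hom objects are therefore cofibrant in $\bV$ \cite[6.3]{SS2}. Hence $TQA$ and $ZC$ are always flat, and the preceding paragraph applies to the full subcategory of flat modules.
\end{proof}

\begin{rem}\label{conventions}
We compare this with the statement in \cite{Co}, where $P=\Perf(R)^{\cell}$ and the target is written $\Mod_{\Perf(R)}(\Cat_\cS^{\fl}[W^{-1}])$.
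\begin{enumerate}
\item For Cohn's functor to be defined, $P$ must be an algebra in $\Cat_\cS^{\fl}$ whose image in the localization is $\Perf(R)$. These are our two hypotheses on $P$.
\item His statement regards $\Perf(R)$ as an algebra in $\Cat_\cS^{\fl}[W^{-1}]$ through the symmetric monoidal equivalence with $\Catp$ of \cite{BGT2}. That equivalence is $\cD(-)^\omega$, made monoidal by the external smash product of modules. Day convolution is the external product followed by left Kan extension along the action, so his functor corresponds to our $\theta$.
\item Cohn also asks that actions preserve finite colimits and tensors with finite spectra. We read this in the homotopical sense, in which it is automatic. The strict enriched reading is incompatible with flatness in the stable model structure. It would make both $X=C(x,y)$ and $X\times X\cong C((R\vee R)x,y)$ cofibrant, which forces $X=*$. To see this, suppose that $v$ is a non-base simplex in the lowest nontrivial level of $X$, of dimension at least $2$, and let $s\neq t$ be non-base simplices of $S^1$ of the same dimension. Then $(v\wedge s\wedge s,\,v\wedge t\wedge t)$ lies outside the image of the latching map of $X\times X$ and is fixed by a transposition, contrary to \cite[5.2.2]{HSS}.
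\end{enumerate}
\end{rem}

\end{document}
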